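\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\tS}{\tilde{\mathfrak{S}}}
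\newcommand{\tA}{\tilde{\mathfrak{A}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\Cl}{\mathrm{Cl}}

\title{Inductive Dade condition for the alternating groups in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\newpage

\begin{abstract}
We prove Sp\"ath's Character Triple Conjecture, which is the inductive condition for Dade's conjecture \cite{Sp17}, for every covering group of every simple alternating group and every prime (theorem \ref{main}). The inductive AM condition for these groups was verified by Sp\"ath \cite{Sp13} for odd primes and by Denoncin \cite{De} for the prime $2$. It concerns the characters of height zero, whereas the condition proved here concerns all heights. Along the way we obtain Dade's projective conjecture for all blocks of the double covers $\tS_n$ and $\tA_n$. For $\Sy_n$ itself this is due to Olsson and Uno \cite{OU1} and to An \cite{An}.

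Sections 1 and 2 fix notations and express the defects of the characters in a block by generating series. In section 3 the alternating sum over chains of $p$-subgroups is written as the exponential of a sum over affine groups. Section 4 shows that almost all of these affine groups contribute nothing, and that the others cancel the series of section 2. The inductive condition is deduced in section 5, except for $\Al_7$ and $\Al_6$, which occupy section 6.
\end{abstract}

\section{General notations}

\subsubsection*{General setup}
Groups are finite, $p$ is a prime, $v$ is the $p$-adic valuation and blocks are $p$-blocks. A character $\chi\in\Irr(G)$ has defect $d(\chi)=v(|G|/\chi(1))$, block $\bl(\chi)$ and central character $\omega_\chi:Z(\bar\F_pG)\to\bar\F_p$. For $H\le G$ and $e\in\bar\F_pG$, we write $e|_H$ for the part of $e$ supported on $H$. So if $\chi\in\Irr(H)$ and $\bl(\chi)^G$ is defined, then this is the block whose idempotent $e$ satisfies $\omega_\chi(e|_H)=1$. For block theory we refer to \cite{Nav}. Stabilizers are denoted by subscripts.

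\subsubsection*{Chains}
Let $Z$ be a central $p$-subgroup of $G$. A chain starting at $Z$ is a sequence $\sigma=(Z=P_0<\dots<P_r)$ of $p$-subgroups, all normal in $P_r$. Its length is $|\sigma|=r$. Since $P_rC_G(P_r)\le G_\sigma\le N_G(P_r)$, block induction from $G_\sigma$ to $G$ is defined. For a block $B$, let $\mathcal C^d(B,Z)_\pm$ be the set of pairs $(\sigma,\theta)$ with
\[(-1)^{|\sigma|}=\pm1,\qquad \theta\in\Irr(G_\sigma),\qquad d(\theta)=d,\qquad \bl(\theta)^G=B .\]

\subsubsection*{Double covers}
Let $\tS_n$ be either of the two Schur double covers of $\Sy_n$, with kernel $\langle z\rangle$. The preimage of $H\le\Sy_n$ is $\tilde H$. A character $\chi\in\Irr(\tilde H)$ is spin if $z\notin\ker\chi$, and its associate is $\chi\cdot\sgn$. A product of $2j>0$ disjoint transpositions lifts to involutions if $j$ is even, and to elements of order $4$ if $j$ is odd. See \cite{HH}.

\subsubsection*{Burnside rings}
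The Burnside ring of $G$ is $b(G)$. An element $X\in b(G)$ is determined by its marks $m_H(X)$, the virtual numbers of fixed points of the subgroups $H$. A function on conjugacy classes of subgroups will be viewed as an additive function on $b(G)$, by evaluating it on point stabilizers.

For $H\le\Sy_n$ we abbreviate $[\Sy_n/H]$ to $[H]$. The rule $[H][H']=[H\times H']$ makes $\mathcal B=\prod_{n\ge0}b(\Sy_n)$ a commutative ring. On elements without constant term, $\Exp$ is the continuous map defined by
\[\Exp(F+F')=\Exp(F)\Exp(F'),\qquad \Exp[H]=\sum_{m\ge0}[H\wr\Sy_m].\]

\subsubsection*{Partitions}
A partition $\lambda$ has length $\ell(\lambda)$, conjugate $\lambda'$ and hook product $h(\lambda)$. We put $d(\lambda)=v(h(\lambda))$. If $\lambda$ is strict, that is has distinct parts, we put
\[\bar h(\lambda)=\prod_i\lambda_i!\prod_{i<j}\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j},\qquad \delta_\lambda=2^{\ell(\lambda)-|\lambda|}\,\bar h(\lambda)^2 .\]
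The number $\bar h(\lambda)$ is the product of the bar lengths of $\lambda$.

\section{The $p$-blocks of $\tS_n$ and $\tA_n$, and their characters}

\subsection{Blocks and local subgroups}

A non spin character of $\tS_n$ is labelled by a partition, and its core is the $p$-core of that partition. A strict partition $\lambda$ of $n$ labels one self-associate spin character if $n-\ell(\lambda)$ is even, and two associate ones otherwise. Their degree is $2^{\lfloor(n-\ell(\lambda))/2\rfloor}n!/\bar h(\lambda)$.

For odd $p$, the core of such a spin character is the $p$-bar core of $\lambda$. Bar cores and $p$-cores are regarded as different labels. For $p=2$, let $\tau$ be the self-conjugate partition whose diagonal hook lengths are the odd parts of $\lambda$. The core of the spin character is then the $2$-core of $\tau$. The weight attached to a core $\kappa$ is $w=(n-|\kappa|)/p$. We use three known facts.

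\begin{itemize}
\item[(B1)] The characters with core $\kappa$ form a union of blocks of $\tS_n$, and a single block if $w\ge1$. Let $e_{\kappa,n}$ be its idempotent, or $0$ if there is no such character.
\item[(B2)] The blocks of $\tA_n$ with non central defect groups arise from $w\ge1$ if $p$ is odd, and from $w\ge2$ if $p=2$. Their idempotents are the $e_{\kappa,n}$, except that a $p$-core $\kappa\ne\kappa'$ gives $e_{\kappa,n}+e_{\kappa',n}$.
\item[(B3)] If $m\le n$ and $m\equiv n\pmod p$, then $e_{\kappa,n}|_{\tS_m}=e_{\kappa,m}$.
\end{itemize}

For (B1) and (B2) see \cite{JK,Ol,Ca,BO}. For $p=2$, Bessenrodt and Olsson \cite{BO} use the $2$-core of $(\lceil\lambda_1/2\rceil,\lfloor\lambda_1/2\rfloor,\lceil\lambda_2/2\rceil,\dots)$. This is the $2$-core of $\tau$, because both diagrams have the same excess of nodes of even content over nodes of odd content. Fact (B3) is the description of the Brauer morphism by Puig \cite{Pu} and Cabanes \cite{Ca}, applied to a Sylow $p$-subgroup of $\Sy_{n-m}$. For $p=2$ it lifts from $\Sy_n$, as block idempotents are supported on $p$-regular elements.

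For any $H\le\Sy_n$, say that $\chi\in\Irr(\tilde H)$ \emph{belongs to} $\kappa$ if $\omega_\chi(e_{\kappa,n}|_{\tilde H})=1$.

\begin{lem}\label{local}
Let $H=\Sy_m\times L$ with $L\le\Sy_{n-m}$ and $p\mid n-m$. Assume that $L$ has a normal $p$-subgroup $P$ such that $C_L(P)$ is a $p$-group. Then $\chi\in\Irr(\tilde H)$ belongs to $\kappa$ if and only if the constituents of its restriction to $\tS_m$ have core $\kappa$.
\end{lem}
\begin{proof}
The function $\omega_\chi$ vanishes on the class sums of elements that do not centralize $O_p(\tilde H)$. A $p$-regular element that centralizes $O_p(\tilde H)$ maps into $\Sy_m\times C_L(P)$, hence lies in $\tS_m$. As $e_{\kappa,n}$ is supported on $p$-regular elements, (B3) gives $\omega_\chi(e_{\kappa,n}|_{\tilde H})=\omega_\chi(e_{\kappa,m})$.
\end{proof}

\subsection{Counting characters by defect}

The next lemma is Clifford theory for a subgroup of index at most two.

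\begin{lem}\label{two}
Let $H\le\Sy_n$, $n\geq2$. Consider the $\tA_n$-orbits of pairs $(y,\theta)$ with $y\in\Sy_n/H$ and $\theta\in\Irr((\tA_n)_y)$. Those fixed by $\tS_n$ correspond to the pairs of distinct associate characters $\chi,\chi\cdot\sgn$ of $\tilde H$, and then $d(\theta)=d(\chi)-v(2)$. The others come in pairs, which correspond to the self-associate $\chi\in\Irr(\tilde H)$, and then $d(\theta)=d(\chi)$. In both cases $\chi$ lies over $\theta$ when $y=H$.\qed
\end{lem}

So self-associate characters must be counted separately. Let $x,t^{1/2}$ be indeterminates and let $\eta$ be a symbol with $\eta^2=1$. For $H\le\Sy_n$ put
\[K_1(H)=x^n\sum_{\chi\in\Irr(H)}t^{d(\chi)},\qquad K_2(H)=x^n\sum_{\chi\in\Irr(H),\ \chi=\chi\cdot\sgn}t^{d(\chi)} .\]

For spin characters we use superalgebras, as in \cite[chapters 12, 13]{Kl}. A simple complex superalgebra is of the form $\End(W)$ (type $0$) or $\End(W)\otimes\Cl_1$ (type $1$), where $W$ is a graded space and $\Cl_n$ is the Clifford algebra on $n$ odd generators. Graded tensor products of simple superalgebras are simple, and their types add modulo $2$.

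Grade $\mathcal T(H)=\mathbb C\tilde H/(z+1)$ by the sign. Its simple factors of type $0$ correspond to the self-associate spin characters, and those of type $1$ to the pairs of associate ones. Let $\mathcal A(H)=\Cl_n\rtimes H$, where $H$ is even and permutes the generators. Sergeev's isomorphism $\mathcal T(\Sy_n)\otimes\Cl_n\cong\mathcal A(\Sy_n)$ maps a lift of $g$ into $\Cl_n\,g$. It therefore restricts to $\mathcal T(H)\otimes\Cl_n\cong\mathcal A(H)$.

For a simple factor $\mathcal S$ of $\mathcal A(H)$ put $\delta(\mathcal S)=2^n|H|^2/\dim\mathcal S$. A self-associate spin character $\chi$ gives a factor of type $n$ with $\delta=(|H|/\chi(1))^2$. A pair of associates gives a factor of type $n+1$ with $\delta=\frac12(|H|/\chi(1))^2$. In particular, for $H=\Sy_n$ the factor labelled by $\lambda$ has type $\ell(\lambda)$ and $\delta=\delta_\lambda$. Put
\[K_3(H)=x^n\sum_{\mathcal S}t^{v(\delta(\mathcal S))/2}\,\eta^{\mathrm{type}(\mathcal S)} .\]
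This series records the number of self-associate spin characters, and of pairs of associate ones, of each defect.

Each $K_i$ is multiplicative on direct products, so it is a ring homomorphism on $\mathcal B$. Let $K_i^\kappa$ be the part of $K_i$ coming from the characters that belong to $\kappa$. This makes sense for $i=3$, since the relevant idempotents are supported on $\tA_n$. Finally let
\begin{gather*}
\sP(y)=\sum_\lambda y^{|\lambda|}t^{d(\lambda)},\qquad \sP^{s}(y)=\sum_{\lambda=\lambda'}y^{|\lambda|}t^{d(\lambda)},\qquad \sP^{(2)}(y)=\sum_\lambda y^{2|\lambda|}t^{2d(\lambda)},\\
\sQ(y)=\sum_{\lambda\text{ strict}}y^{|\lambda|}t^{v(\delta_\lambda)/2}\eta^{\ell(\lambda)} .
\end{gather*}

\begin{lem}\label{wreath}
Let $H\le\Sy_a$, $a\geq1$. Put $y_\chi=x^at^{d(\chi)}$ for $\chi\in\Irr(H)$, and $y_{\mathcal S}=x^at^{v(\delta(\mathcal S))/2}$ for a simple factor $\mathcal S$ of $\mathcal A(H)$. Let $\sP^*$ be $\sP^s$ if $a$ is odd and $\sP$ if $a$ is even. Then
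\begin{align*}
K_1(\Exp[H])&=\prod_\chi\sP(y_\chi),\\
K_2(\Exp[H])&=\prod_{\{\chi,\chi\cdot\sgn\},\ \chi\ne\chi\cdot\sgn}\sP^{(2)}(y_\chi)\prod_{\chi=\chi\cdot\sgn}\sP^*(y_\chi),\\
K_3(\Exp[H])&=\prod_{\mathcal S\text{ of type }0}\sP(y_{\mathcal S})\prod_{\mathcal S\text{ of type }1}\sQ(y_{\mathcal S}).
\end{align*}
Consequently, for $F\in b(\Sy_a)$, the series $K_1(\Exp F)$ and $K_2(\Exp F)$ depend only on $K_1(F)$ and $K_2(F)$, and $K_3(\Exp F)$ depends only on $K_3(F)$.
\end{lem}
\begin{proof}
The characters of $H\wr\Sy_m$ are labelled by families of partitions $(\lambda_\chi)$ of total size $m$. The defect is $\sum_\chi(|\lambda_\chi|d(\chi)+d(\lambda_\chi))$. The sign of $(h_1,\dots,h_m;\pi)$ is $\sgn(\pi)^a\prod_j\sgn(h_j)$. Multiplying by it moves $\lambda_\chi$ to the position $\chi\cdot\sgn$, and conjugates it if $a$ is odd. This gives the first two formulas.

Next, $\mathcal A(H\wr\Sy_m)=\mathcal A(H)^{\otimes m}\rtimes\Sy_m$. This is the product, over all families $(m_{\mathcal S})$ with sum $m$, of the matrix algebras of size $m!/\prod m_{\mathcal S}!$ over $\bigotimes_{\mathcal S}(\mathcal S^{\otimes m_{\mathcal S}}\rtimes\Sy_{m_{\mathcal S}})$. The group $\Sy_j$ acts on $\End(W^{\otimes j})$ through its graded permutation action on $W^{\otimes j}$. Hence
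\[\mathcal S^{\otimes j}\rtimes\Sy_j\cong\End(W^{\otimes j})\otimes\mathbb C\Sy_j\quad\text{or}\quad\End(W^{\otimes j})\otimes\mathcal A(\Sy_j),\]
according as $\mathcal S$ has type $0$ or $1$. So the simple factors are labelled by families $(\lambda_{\mathcal S})$, with $\lambda_{\mathcal S}$ strict when $\mathcal S$ has type $1$. Comparing dimensions, $\lambda=\lambda_{\mathcal S}$ contributes to $\delta$ the factor $\delta(\mathcal S)^{|\lambda|}h(\lambda)^2$ in type $0$, and $\delta(\mathcal S)^{|\lambda|}\delta_\lambda$ in type $1$. It contributes $0$, respectively $\ell(\lambda)$, to the type. This is the third formula.
\end{proof}

We view $\AGL_c(p)$ as a subgroup of $\Sy_{p^c}$.

\begin{lem}\label{split}
Let $p$ be odd and $H\le\AGL_c(p)$. Then $K_3(H)=\eta K_2(H)+\frac12(K_1(H)-K_2(H))$.
\end{lem}
\begin{proof}
The abelianization and the Schur multiplier of $\SL_c(p)$ have odd order \cite[\S6.1]{GLS}. So the preimage of $\F_p^c\rtimes\SL_c(p)$ is $\langle z\rangle\times N$, with $N$ characteristic. The preimage of $\AGL_c(p)$ modulo $N$ is a central extension of a cyclic group, hence is abelian. It therefore has a linear spin character. Multiplication by it is a bijection from $\Irr(H)$ to the spin characters of $\tilde H$, which preserves degrees and commutes with $\sgn$. The formula follows since $p^c$ is odd.
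\end{proof}

\subsection{Cores and quotients}

Put $\Phi_i=K_i(\Exp[\AGL_1(p)])$, except that $\Phi_3=\sQ(x^2t^{1/2})\sP(x^4t)$ when $p=2$.

\begin{prop}\label{cores}
For $i=1,2,3$ and every core $\kappa$ we have $\sum_nK_i^\kappa(\Sy_n)=K_i^\kappa(\Sy_{|\kappa|})\,\Phi_i$. If $p=2$, then $K_3^\kappa(\Sy_{|\kappa|})=(x\eta)^{|\kappa|}$.
\end{prop}
\begin{proof}
The group $\AGL_1(p)$ has $p$ characters, all of defect $1$. One is self-associate if $p$ is odd, and none is if $p=2$. By lemmas \ref{wreath} and \ref{split}, $\Phi_1=\sP(x^pt)^p$, $\Phi_2=\sP^{(2)}(x^2t)$ if $p=2$, and for odd $p$
\[\Phi_2=\sP^{(2)}(x^pt)^{(p-1)/2}\,\sP^s(x^pt),\qquad \Phi_3=\sP(x^pt)^{(p-1)/2}\,\sQ(x^pt).\]

We use the theory of quotients \cite[\S\S3, 4]{Ol}. The partitions $\lambda$ with core $\kappa$ and weight $w$ correspond to the $p$-tuples $(\lambda^0,\dots,\lambda^{p-1})$ of total size $w$. The hook lengths of $\lambda$ divisible by $p$ are $p$ times the hook lengths of the $\lambda^j$, so $d(\lambda)=w+\sum d(\lambda^j)$. Conjugating $\lambda$ conjugates $\kappa$, reverses the tuple and conjugates its entries. This settles $i=1,2$.

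For odd $p$, the strict partitions with bar core $\kappa$ and weight $w$ correspond to the tuples $(\lambda^0,\dots,\lambda^{(p-1)/2})$ of total size $w$ with $\lambda^0$ strict. In the same way $v(\bar h(\lambda))=w+v(\bar h(\lambda^0))+\sum_{j\ge1}d(\lambda^j)$. Exactly $\ell(\lambda^0)$ parts of $\lambda$ are divisible by $p$, and removing a $p$-bar does not change the parity of the number of other parts. So $\ell(\lambda)\equiv\ell(\kappa)+\ell(\lambda^0)\pmod2$. This settles $i=3$ for odd $p$.

Let $p=2$ (compare \cite{BO2}). Write the odd parts of $\lambda$ as $2a_j+1$ and the even parts as $2\beta_j$, so that $\beta$ is strict. The factors of $\bar h(\lambda)$ involving one odd and one even part have valuation $0$. Since $v((2a+1)!)=v((2a)!)=a+v(a!)$, we get
\[v(\delta_\lambda)=2v\Big(\prod_ja_j!\prod_{j<k}\frac{a_j+a_k+1}{a_j-a_k}\Big)+|\beta|+v(\delta_\beta).\]
By the hook formula in Frobenius coordinates, $h(\tau)$ is $\prod(2a_j+1)$ times the square of the product in brackets. So the first term is $d(\tau)$. The self-conjugate partition $\tau$ is given by its core $\kappa$ and its quotient $(\rho,\rho')$, where $\rho$ is arbitrary. Hence
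\[|\lambda|=|\kappa|+4|\rho|+2|\beta|,\qquad v(\delta_\lambda)=2|\rho|+2d(\rho)+|\beta|+v(\delta_\beta).\]
Also $\ell(\lambda)\equiv|\kappa|+\ell(\beta)\pmod2$. Summing over $\rho$ and $\beta$ gives the result.
\end{proof}

\section{Chains of $p$-subgroups in $\Sy_n$ and $\Al_n$}

In this section we compute the alternating sum of the chains in the Burnside ring, before any character is counted.

For $N\trianglelefteq A$, let $\Lambda(N)=\sum_\sigma(-1)^{|\sigma|}[A/A_\sigma]\in b(A)$, where $\sigma$ runs over representatives of the $A$-orbits of chains of $N$ starting at $1$. If $H$ acts on an elementary abelian $p$-group $E$, let $\mu_H(E)$ be the M\"obius number of the lattice of $H$-invariant subgroups of $E$. The following lemma is well known, see \cite{KR,TW}.

\begin{lem}\label{elem}
We have $m_H(\Lambda(N))=\sum_E\mu_H(E)$, where $E$ runs over the $H$-invariant elementary abelian $p$-subgroups of $N$. So $\Lambda(N)$ may be computed with chains of elementary abelian subgroups only.
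\end{lem}
\begin{proof}
The $H$-fixed chains ending at $P$ contribute the M\"obius number of the lattice of $H$-invariant normal subgroups of $P$. This is zero unless $P$ is generated by the atoms of the lattice, and these lie in $\Omega_1(Z(P))$.
\end{proof}

For $V=\F_p^c$, let $M(V)=\sum(-1)^r[\GL(V)/R]\in b(\GL(V))$. Here the sum is over the orbits of flags $0=V_0<\dots<V_r=V$, and $R$ is the stabilizer of the flag. The marks of $M(V)$ are the $\mu_H(V)$. Inflating to $\AGL(V)$ and inducing, we get
\[M_c=\sum(-1)^r[V\rtimes R]\in b(\Sy_{p^c}).\]
Thus $M_1=-[\AGL_1(p)]$ and $M_0=[\Sy_1]$. Put $M=\sum_{c\ge1}M_c$, and in $\mathcal B$ put $\Lambda=\sum_n\Lambda(\Sy_n)$ and $\Lambda^+=\sum_n\Lambda(\Al_n)$.

\begin{prop}\label{exp}
We have $\Lambda=\big(\sum_m[\Sy_m]\big)\Exp(M)$. Moreover $\Lambda^+=\Lambda$ if $p$ is odd, and $\Lambda^+=(1+[\Sy_2])\Lambda$ if $p=2$.
\end{prop}

\begin{rmk}
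The idea of describing the Steinberg modules of symmetric groups by such an exponential is due to Bouc \cite{Bo}. We give a proof because we need the formula in $\mathcal B$, and also for $\Al_n$.
\end{rmk}

\begin{proof}
For $F\in\mathcal B$ without constant term and $H\le\Sy_n$ we have
\begin{equation}\label{marks}
m_H(\Exp F)=\sum_y\prod_{O\in y/H}m_{H_O}(F).
\end{equation}
Here $y$ runs over the $H$-stable set partitions of $\{1,\dots,n\}$, $O$ runs over representatives of the $H$-orbits of parts, and $H_O$ acts on $O$. Indeed, this is clear when $F$ has nonnegative coefficients, since $\Exp F$ is then the set of partitions with an element of $F$ chosen on each part. It extends to differences, because both sides turn sums into the product
$(f*g)(H)=\sum_If(H|_I)g(H|_{I^c})$, taken over the $H$-stable subsets $I$.

Take $F=M_0+M$. The mark $m_{H_O}(F)$ is $\sum\mu_{H_O}(Y_O)$, over the regular elementary abelian $p$-groups $Y_O$ of permutations of $O$ normalized by $H_O$. So
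\[m_H(\Exp F)=\sum_Y\prod_{O\in y/H}\mu_{H_O}(Y_O),\]
where $Y$ runs over the $H$-invariant groups $\prod_{O\in y}Y_O$ with each $Y_O$ regular elementary abelian.

An $H$-invariant elementary abelian $p$-group $E\le\Sy_n$ determines such a $Y$, namely the product of the groups it induces on its orbits. The groups $E$ giving a fixed $Y$ are the $H$-invariant subgroups of $Y$ that project onto every $Y_O$.

Fix $Y$, and let $\mathcal L$ be the lattice of the $H$-invariant subgroups $U=\prod_{O\in y}U_O$ with $U_O\le Y_O$. It is the product over $O\in y/H$ of the lattices of $H_O$-invariant subgroups of $Y_O$. Let $N$ be $\Sy_n$ or $\Al_n$. Let $a(U)$ be the sum of the $\mu_H(E)$ over the $H$-invariant $E\le N\cap Y$ whose projections are the $U_O$. Then $\sum_{U'\le U}a(U')$ is $1$ if $U\cap N=1$, and $0$ otherwise. By M\"obius inversion,
\[a(Y)=\sum_{U\in\mathcal L,\ U\cap N=1}\mu_{\mathcal L}(U,Y).\]

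If $N=\Sy_n$ or $p$ is odd, only $U=1$ occurs, and $a(Y)=\prod_{O\in y/H}\mu_{H_O}(Y_O)$. With lemma \ref{elem} this proves the first two assertions.

Let $p=2$ and $N=\Al_n$. A nontrivial element of $Y_O$ is odd only when $|O|=2$. So the additional terms are the $U=Y_O$ with $O$ an $H$-stable part of size $2$. For these, $\mu_{\mathcal L}(U,Y)$ is the same product with the factor of $O$ omitted. Summed over $Y$, they give $m_H([\Sy_2]\Lambda)$.
\end{proof}

\section{Characters of the affine groups}

The aim of this section is to compute $K_i(\Exp M)$. We first count characters of parabolic subgroups of $\GL_c(p)$, then pass to the affine groups. Spin characters in characteristic $2$ need a separate argument, because the double cover does not split for small $c$.

\subsection{General linear groups}

For a linear character $\varepsilon$ of a group $L$ and $H\le L$, let $k_\varepsilon(H)=\sum t^{d(\chi)}$, summed over the $\chi\in\Irr(H)$ with $\chi\varepsilon=\chi$. As a function on Burnside rings, $k_\varepsilon$ is unchanged by induction and multiplicative on direct products.

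Let $L$ act on an abelian $p$-group $U$. For $H\le L$, the characters of $U\rtimes H$ correspond to the $H$-orbits of pairs $(\xi,\psi)$ with $\xi\in\Irr(U)$ and $\psi\in\Irr(H_\xi)$. The defect is $v(|U|)+d(\psi)$, and $\varepsilon$ acts on $\psi$ only. Hence, for $X\in b(L)$,
\begin{equation}\label{cliff}
k_\varepsilon(\Inf_L^{U\rtimes L}X)=t^{v(|U|)}\sum_{\xi\in\Irr(U)/L}k_\varepsilon(\Res_{L_\xi}X).
\end{equation}

Next let $V=W\oplus W'$. If $H$ stabilizes $W$, Crapo's complementation theorem \cite{Cr} gives $\mu_H(V)=\sum_{W''}\mu_H(W)\mu_H(W'')$, summed over the $H$-invariant complements $W''$ of $W$. (These complements form an antichain, and $V/W''\cong W$.) In other words
\begin{equation}\label{compl}
\Res_{\Stab(W)}M(V)=\Ind_{\GL(W)\times\GL(W')}^{\Stab(W)}\big(M(W)\times M(W')\big).
\end{equation}

From now on $\varepsilon=\varepsilon_V$ is either the trivial character of every $\GL(V)$ or, for odd $p$, the Legendre symbol of the determinant.

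\begin{prop}\label{GL}
Let $V\ne0$. Then $k_\varepsilon(M(V))$ is $1-p$ if $\varepsilon$ is trivial, and $0$ otherwise.
\end{prop}

\begin{rmk}
For trivial $\varepsilon$ this is Dade's conjecture for $\GL_c(p)$ in defining characteristic, proved by Olsson and Uno \cite{OU2}. Sukizaki \cite{Su} treated the special linear groups. Like theirs, the proof below applies Clifford theory to unipotent radicals and ends with an identity on partitions.
\end{rmk}

\begin{proof}
For $b$ taken modulo $2$, let $f_b(r)=k_{\varepsilon^b}(M(\F_p^r))$, so that $f_b(0)=1$. Let $g(a)=k_\varepsilon(\GL_a(p))$. For a subspace $X$ of dimension $a$ and codimension $r$ in $V$, let $T_b(a,r)$ be the value of $k_{\varepsilon_X\varepsilon_{V/X}^b}$ on the inflation of $M(V/X)$ to $\Stab(X)$. Then $T_b(a,0)=g(a)$. The defining relation of the M\"obius function gives
\begin{equation}\label{sum}
\sum_{a+r=n}T_1(a,r)=0\qquad(n\ge1).
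\end{equation}

Apply \eqref{cliff} to $\Stab(X)=\Hom(V/X,X)\rtimes(\GL(X)\times\GL(V/X))$. The characters of the normal subgroup are identified with the linear maps $\xi:X\to V/X$, and their orbits are given by the rank $s$. Let $W$ be the image of $\xi$ and $W'$ a complement of $W$ in $V/X$. The stabilizer of $\xi$ is transitive on these complements. Its subgroup fixing $W'$ is $\Stab_{\GL(X)}(\ker\xi)\times\GL(W')$, acting on $W$ as on $X/\ker\xi$. On this subgroup our linear character is $\varepsilon_{\ker\xi}\,\varepsilon_{X/\ker\xi}^{b+1}\,\varepsilon_{W'}^b$. So \eqref{compl} yields
\[T_b(a,r)=t^{ar}\sum_{s=0}^{\min(a,r)}T_{b+1}(a-s,s)\,f_b(r-s).\]

Iterate this relation until the second argument is $0$. The successive second arguments form a partition $\rho$ with $\rho_1=r$. If $a_0$ is the final first argument, then $n=a_0+|\rho|$, and the total exponent of $t$ is $\binom n2-\binom{a_0}2-\sum_i\binom{\rho_i}2$. With $y_j=x^jt^{-\binom j2}$, the relations \eqref{sum} become
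\begin{equation}\label{ident}
\Big(\sum_{a\ge0}y_a\,g(a)\Big)\Big(\sum_\rho\prod_{i=1}^{\ell(\rho)}y_{\rho_i}\,f_i(\rho_i-\rho_{i+1})\Big)=1 .
\end{equation}
In degree $n$, the value $f_1(n)$ occurs only in the term $\rho=(n)$. So \eqref{ident} determines the $f_1(n)$ recursively, first for trivial $\varepsilon$, where $f_0=f_1$, and then for the other one. It is enough to check that the announced values satisfy it.

By Green's theory \cite[chapter IV]{Mac}, $\Irr(\GL_a(p))$ is parametrized by assigning a partition to each monic irreducible polynomial with nonzero constant term. Let $F_j$ be the product of these polynomials, each raised to the multiplicity of $j$ in its partition. Then a character $\chi$ corresponds to a sequence $(F_j)_{j\ge1}$ of monic polynomials with nonzero constant terms, and
\[a=\sum_jj\deg F_j,\qquad v(\chi(1))=\sum_j\binom j2\deg F_j .\]
Multiplication by the nontrivial $\varepsilon$ changes the signs of all roots, so it fixes $\chi$ exactly when all the $F_j$ are even polynomials. The first factor of \eqref{ident} is therefore $\prod_j(1-u_j)/(1-pu_j)$, where $u_j=y_j$ for trivial $\varepsilon$ and $u_j=y_j^2$ otherwise.

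Now insert the announced values in the second factor. For trivial $\varepsilon$, each distinct part of $\rho$ gives a factor $1-p$. For the other $\varepsilon$ the same holds, but only the $\rho$ with $\rho_1=\rho_2$, $\rho_3=\rho_4,\dots$ contribute. In both cases we get
\[\prod_j\Big(1+\frac{(1-p)u_j}{1-u_j}\Big)=\prod_j\frac{1-pu_j}{1-u_j},\]
as required.
\end{proof}

\subsection{Affine groups}

\begin{lem}\label{affine}
Let $c\ge2$. Then $K_1(M_c)=K_2(M_c)=0$. If $p$ is odd, then also $K_3(M_c)=0$.
\end{lem}
\begin{proof}
Apply \eqref{cliff} to $V\rtimes\GL(V)$. There are two orbits on $\Irr(V)$. Let $\xi\ne1$ have kernel $W$. Its stabilizer is transitive on the lines complementary to $W$, and the subgroup fixing one of them is $\GL(W)$. By \eqref{compl}, $M(V)$ restricts on this stabilizer to $-\Ind M(W)$. Hence
\begin{equation}\label{diff}
k_\varepsilon(\Inf M(V))=t^c\big(k_\varepsilon(M(V))-k_\varepsilon(M(W))\big).
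\end{equation}
This is zero by proposition \ref{GL}, so $K_1(M_c)=0$.

For odd $p$, the sign character of $\AGL(V)$ is the nontrivial $\varepsilon$. So $K_2(M_c)=0$, and $K_3(M_c)=0$ by lemma \ref{split}. For $p=2$ and $c\ge3$, the group $\AGL(V)$ is perfect, so $K_2(M_c)=K_1(M_c)$. For $p=c=2$ we have $M_2=[D_8]-[\Sy_4]$, and each of these two groups has exactly one self-associate character, of defect $2$.
\end{proof}

\subsection{Spin characters in characteristic $2$}

\begin{lem}\label{spin2}
Let $p=2$. Then $K_3(M_1)=-x^2t^{1/2}\eta$, $K_3(M_2)=-x^4t$, and $K_3(M_c)=0$ for $c\ge3$.
\end{lem}
\begin{proof}
The group $\tS_2$ has one pair of associate spin characters, with $\delta=2$. Both $\tS_4$ and $\tilde D_8$ have one pair of associate spin characters of degree $2$, with $v(\delta)=3$. The only other spin character is that of degree $4$ of $\tS_4$, with $\delta=36$. This gives the first two values.

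Let $c\ge3$. Then $\AGL(V)\le\Al_{2^c}$, so for its subgroups $H$ the series $K_3(H)$ counts the spin characters $\chi$ with weight $t^{v(|H|/\chi(1))}$. A nontrivial translation is a product of $2^{c-1}$ transpositions, so $\tilde V$ is elementary abelian. The set $\Xi$ of its $2^c$ spin characters is an affine space over the dual $V^*$. The group $L=\GL(V)$ acts on $\Xi$ by affine maps.

\emph{The case $c=3$.} The basic spin character of $\tA_8$ has degree $8$ and vanishes on $\tilde V\setminus\langle z\rangle$. So it contains each element of $\Xi$ exactly once. If $L$ fixed an element of $\Xi$, the corresponding eigenline would afford a linear spin character of $\tilde L$, and $\tilde L$ would split over $\langle z\rangle$. This is impossible, because a transvection is a product of two transpositions and lifts to elements of order $4$.

An element of order $7$ has orbits of sizes $1$ and $7$ on $\Xi$. So $L$ is transitive on $\Xi$, with nonabelian stabilizers of order $21$. The two maximal parabolic subgroups, of order $24$, are then transitive with stabilizers of order $3$, and the Borel subgroup is regular. As these stabilizers have odd order, each $\xi\in\Xi$ extends to its inertia group. So the preimage of $V\rtimes R$ has respectively $5$, $3$, $3$ and $1$ spin characters, all of weight $t^3$. Since $-5+3+3-1=0$, we get $K_3(M_3)=0$.

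\emph{The case $c\ge4$.} Here $H^1(L,V^*)=0$ \cite{Be}, so $L$ fixes some element of $\Xi$. Identifying its kernel with $V$, we see that the preimage of $\AGL(V)$ is $V\rtimes\tilde L$. The proof of \eqref{diff} now applies to the spin characters. It remains to show that the weighted spin counts of $M(V)$ and of $M(W)$ are both $-1$. By proposition \ref{GL}, this holds whenever the double cover splits over the general linear group concerned.

For $c\ge5$, the group $L$ is perfect with trivial multiplier \cite[\S6.1]{GLS}, so we are done. Let $c=4$. The transvections of $\GL(W)=\GL_3(2)$ act on $V$ as products of four transpositions, so they lift to involutions. The nonsplit double cover $\SL_2(7)$ has only one involution, so the cover splits over $\GL(W)$.

We may thus assume that $\tilde L$ is the nonsplit double cover $\tA_8$ of $\GL_4(2)\cong\Al_8$. The poset of nontrivial $2$-subgroups of $L$ is equivariantly homotopy equivalent to its building \cite{TW}, so $M(V)=-\Lambda(L)$ in $b(L)$. The cases $c\le3$ and lemma \ref{wreath} give $K_3(\Exp M)\equiv\Phi_3^{-1}$ modulo $x^{16}$. By propositions \ref{cores} and \ref{exp},
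\[K_3(\Lambda^+)\equiv(1+x^2t^{1/2}\eta)\sum_\kappa(x\eta)^{|\kappa|}\pmod{x^{16}}.\]
The sizes of the $2$-cores are the triangular numbers, each occurring once. So the term of degree $8$ is $x^8t^{1/2}\eta$, which stands for one pair of associate characters with $v(|H|/\chi(1))=1$. By lemma \ref{two}, the weighted spin count of $\Lambda(\Al_8)$, taken in $b(\Al_8)$, is $1$. Hence that of $M(V)$ is $-1$.
\end{proof}

Lemmas \ref{wreath}, \ref{affine} and \ref{spin2} together give the result of this section.

\begin{prop}\label{inverse}
For every prime $p$ and $i=1,2,3$, we have $K_i(\Exp M)=\Phi_i^{-1}$.\qed
\end{prop}

\section{Inductive Dade condition for $\Al_n$, $n\ne6,7$}

We first recall the condition, from \cite[definition 3.6, conjecture 6.3]{Sp17}.

\begin{definition}\label{iso}
Let $G\trianglelefteq A=GH_1=GH_2$. For $i=1,2$, let $\theta_i\in\Irr(G\cap H_i)$ be $H_i$-invariant. We write $(H_1,G\cap H_1,\theta_1)\sim_G(H_2,G\cap H_2,\theta_2)$ if the following hold.
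\begin{itemize}
\item[(a)] $C_A(D_i)\le H_i$ for some defect group $D_i$ of $\bl(\theta_i)$.
\item[(b)] There are projective representations $\mathcal X_i$ of $H_i$ associated with $\theta_i$, whose factor sets agree on $A/G$, and which take the same scalar values on $C_A(G)$.
\item[(c)] For $G\le J\le A$ and every irreducible projective representation $\mathcal Y$ of $J/G$ with the inverse factor set, the characters $\psi_i$ of $J\cap H_i$ afforded by $\mathcal Y\otimes\mathcal X_i$ satisfy $\bl(\psi_1)^J=\bl(\psi_2)^J$.
\end{itemize}
\end{definition}

\begin{definition}\label{ctc}
The Character Triple Conjecture holds for $G$ if the following is true whenever $G\trianglelefteq A$, $Z$ is a central $p$-subgroup of $G$, $B$ is a block of $G$ whose defect groups strictly contain $Z$, and $d\ge0$. There is an $N_A(Z)_B$-equivariant bijection
\[\mathcal C^d(B,Z)_+/G\longrightarrow\mathcal C^d(B,Z)_-/G\]
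such that $(A_{\sigma_1,\theta_1},G_{\sigma_1},\theta_1)\sim_G(A_{\sigma_2,\theta_2},G_{\sigma_2},\theta_2)$ whenever the orbits of $(\sigma_1,\theta_1)$ and $(\sigma_2,\theta_2)$ correspond. A simple group satisfies the inductive Dade condition if this holds for all its covering groups.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $p$ be any prime and $n\ge5$. The Character Triple Conjecture holds at $p$ for every quasisimple group $G$ with $G/Z(G)\cong\Al_n$. That is, all simple alternating groups satisfy the inductive Dade condition in all characteristics.
\end{theorem}

It is the union of propositions \ref{generic}, \ref{A7} and \ref{A6}.

\begin{rmk}
If all simple groups satisfy this condition, then Dade's projective conjecture \cite{Da} holds for all finite groups \cite{Sp17}, and so does the Character Triple Conjecture \cite{Ro2}. Sp\"ath verified the condition for blocks with cyclic defect groups, for most sporadic groups, and for groups $\mathrm{PSL}_2(q)$, a family that contains $\Al_5$ and $\Al_6$.

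When $d$ is the defect of $B$, only characters of height zero occur. Rossi \cite{Ro1} deduced this case for $p=2$ from the inductive AM condition, whose verification at that prime includes the theorem of \cite{De} and was completed by Ruhstorfer \cite{Ru}. To our knowledge, the case of arbitrary height was open for the alternating groups in general, as was Dade's projective conjecture for their double covers. We do not treat the action of Galois automorphisms, which appears in the reduction of the Alperin--McKay--Navarro conjecture in \cite{Ch}.
\end{rmk}

\subsection{Dade's projective conjecture for $\tS_n$ and $\tA_n$}

\begin{prop}\label{dade}
Let $n\ge5$, $G\in\{\tS_n,\tA_n\}$ and $Z=O_p(\langle z\rangle)$. Let $B$ be a block of $G$ with non central defect groups, let $\nu\in\Irr(\langle z\rangle)$ and $d\ge0$. Then $\mathcal C^d(B,Z)_+/G$ and $\mathcal C^d(B,Z)_-/G$ have the same number of elements lying over $\nu$. For $G=\tA_n$, they also have the same number of $\tS_n$-fixed elements lying over $\nu$.
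\end{prop}
\begin{proof}
The elements $\Exp M$ and $[\Sy_2]\Exp M$, the latter for $p=2$, are combinations of terms $[L]$, where $L$ is a direct product of groups $(V\rtimes R)\wr\Sy_j$ with $V\ne0$. The product of all the copies of the groups $V$ is a self-centralizing normal $p$-subgroup of $L$. So lemma \ref{local} gives
\[K_i^\kappa([\Sy_m][L])=K_i^\kappa(\Sy_m)\,K_i(L).\]
By propositions \ref{exp}, \ref{cores} and \ref{inverse},
\[K_i^\kappa(\Lambda)=K_i^\kappa(\Sy_{|\kappa|})\,\Phi_i\,\Phi_i^{-1}=K_i^\kappa(\Sy_{|\kappa|}).\]
In the same way, $K_i^\kappa(\Lambda^+)=(1+K_i(\Sy_2))K_i^\kappa(\Sy_{|\kappa|})$ for $p=2$. Thus $K_i^\kappa(\Lambda(\Sy_n))=0$ if $w\ge1$. Likewise $K_i^\kappa(\Lambda(\Al_n))=0$ if $p$ is odd and $w\ge1$, or if $p=2$ and $w\ge2$.

The chains of $G$ starting at $Z$ correspond to those of $G/\langle z\rangle$ starting at $1$. For $G=\tS_n$, the statement is now the vanishing of $K_1^\kappa$ if $\nu=1$, and follows from that of $K_3^\kappa$ otherwise.

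Let $G=\tA_n$, and let $e$ be the idempotent of $B$, given by (B2). Let $H$ be the stabilizer in $\Sy_n$ of a chain $\sigma$, and let $\chi\in\Irr(\tilde H)$ lie over $\theta\in\Irr(G_\sigma)$. Since $e$ is central in $\bar\F_p\tS_n$ and supported on $G$, we have $\omega_\chi(e|_{\tilde H})=\omega_\theta(e|_{G_\sigma})$. So $\bl(\theta)^G=B$ if and only if $\chi$ belongs to the core, or to one of the two cores, attached to $B$. We have shown that, for each defect, the signed numbers of self-associate and of non self-associate such $\chi$ over $\nu$ are both zero. Lemma \ref{two} concludes the proof.
\end{proof}

\subsection{From numbers to character triples}

Let $G$ be a covering group of $\Al_n$. Then $O_p(G)$ is central and $\Aut(G)=\Aut(\Al_n)$. The group $\Out(G)$ has order $2$, except that it is a Klein four group for $n=6$.

If $Z<O_p(G)$, the conjecture holds for a standard reason. In a chain, let $P_i$ be the last term not containing $O_p(G)$. Delete $P_iO_p(G)$ if it is the next term, and insert it otherwise. This involution changes the parity of the length and preserves stabilizers, so we can take $\theta_2=\theta_1$. From now on $Z=O_p(G)$.

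The \emph{type} of the $G$-orbit of a pair $(\sigma,\theta)$ consists of $d(\theta)$, the character $\nu$ of $Z(G)$ below $\theta$, and the stabilizer $\Gamma$ of the orbit in $\Out(G)$. If $\Gamma$ is not cyclic and $\nu=1$, the type also records whether $\theta$, seen as a character of $(\Al_6)_\sigma$, extends to $\Aut(\Al_6)_\sigma$.

\begin{lem}\label{crit}
Let $B$ be a block of $G$ with non central defect groups. Suppose that, for all $d$, the sets $\mathcal C^d(B,Z)_\pm/G$ have the same number of elements of each type. Suppose also that a non cyclic $\Gamma$ occurs only if $\nu=1$ and $p\le3$. Then the condition of definition \ref{ctc} holds for $B$.
\end{lem}
\begin{proof}
Since $\Out(G)$ is abelian, for each $\nu$ there is a type preserving $\Out(G)_{B,\nu}$-equivariant bijection between the elements over $\nu$. Choose it for one $\nu$ in each $\Out(G)_B$-orbit and transport it to the others. This gives an equivariant bijection.

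Let $(\sigma_1,\theta_1)$ and $(\sigma_2,\theta_2)$ correspond. We may replace $A$ by the common stabilizer of their $G$-orbits. Let $\Gamma_0\le\Gamma$ be its image in $\Out(G)$. By the Butterfly theorem \cite[theorem 5.3]{Sp17}, the relation $\sim_G$ depends only on the automorphisms of $G$ induced by $A$. So we may take $A=G\rtimes T$, where $T$ is a $2$-subgroup of $\Aut(G)$ mapping onto $\Gamma_0$, cyclic if $\Gamma_0$ is. Put $C=C_A(G)$ and $H_i=A_{\sigma_i,\theta_i}$. As $A=GH_i$, we have $H_i=A_{\sigma_i}$.

The last term of $\sigma_i$ is normal in $G_{\sigma_i}$, so it lies in every defect group of $\bl(\theta_i)$. This gives (a). In (c), the blocks $\bl(\psi_i)^J$ are defined. Evaluating their central characters on idempotents shows that they cover $B$, and also the blocks of $J\cap C$ covered by $\bl(\psi_i)$. If $p=2$, only one block of $J$ covers $B$, so (c) is automatic. For odd $p$, note that a block of the central product $G(J\cap C)$ is determined by the blocks of $G$ and of $J\cap C$ that it covers.

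\emph{Suppose that $\Gamma_0$ is cyclic.} Then $A/G$ is cyclic, so $\theta_i$ extends to $\hat\theta_i\in\Irr(H_i)$. In the corresponding representation, $C$ acts by a linear character $\nu_i$ extending $\nu$. The character $\nu_1/\nu_2$ of $C/Z(G)\cong GC/G$ extends to $A/G$. After twisting $\hat\theta_2$ we may therefore assume $\nu_1=\nu_2$, and (b) holds.

Block induction commutes with multiplication by linear characters of $J/G$, so it suffices to check (c) for trivial $\mathcal Y$. As $A/G$ is a cyclic $2$-group and $|A:GC|\le2$, either $J\le GC$ or $J=A$. If $J\le GC$, then $J=G(J\cap C)$, and (c) holds by the previous paragraph. If $J=A\ne GC$, the two blocks $\bl(\hat\theta_i)^A$ cover the same block of $GC$. So they differ by a linear character of $A/GC$. Twisting $\hat\theta_2$ by it gives (c) for $A$ and changes nothing inside $GC$.

\emph{Suppose that $\Gamma_0$ is not cyclic.} Then $n=6$, $\nu=1$ and $A/C=\Aut(\Al_6)$. The group $H^2(\Gamma_0,\mathbb C^\times)$ has order $2$, and either both $\theta_i$ extend to $H_i/C$ or neither does. So there are associated projective representations of the $H_i/C$ with the same factor set. Their inflations to $H_i$ satisfy (b).

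It remains to check (c) for $p=3$. The $\psi_i$ have proportional restrictions to $J\cap C$, so the blocks $\bl(\psi_i)^J$ cover a common block of $N=G(J\cap C)$. Here $B$ is the principal block, so their defect groups are Sylow $3$-subgroups $D$ of $G$. A Sylow $3$-subgroup of $\Aut(\Al_6)$ is self-centralizing, hence $C_J(D)\le N$. By \cite[9.19, 9.20]{Nav}, both blocks are induced from that block of $N$, and so they are equal.
\end{proof}

\begin{prop}\label{generic}
Theorem \ref{main} holds for $n\ne6,7$.
\end{prop}
\begin{proof}
Here $G$ is $\Al_n$ or $\tA_n$, and $\tS_n$ induces all its automorphisms. For $\tA_n$, the hypothesis of lemma \ref{crit} is proposition \ref{dade}. For $\Al_n$ it is the case $\nu=1$ of that proposition: passing to a central quotient shifts all defects by a constant, and domination of blocks is compatible with block induction.
\end{proof}

\section{Inductive Dade condition for $\Al_7$ and $\Al_6$}

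Let $S$ be $\Al_7$ or $\Al_6$. Its Schur multiplier is cyclic of order $6$. For $p\ge5$ all defect groups are cyclic, and the condition holds for such blocks by \cite[\S9]{Sp17}. So let $p\le3$.

We check the hypothesis of lemma \ref{crit}. The signed number of orbits of a given type depends only on $\Lambda(S)\in b(\Aut(S))$, which we compute with lemma \ref{elem}. Every stabilizer that remains will contain a Sylow $p$-subgroup of $S$, so defects can be read from the valuations of the degrees. Data on the covering groups of $S$ come from \cite{Atlas}.

\subsection{Inductive Dade condition for $\Al_7$}

\begin{prop}\label{A7}
Theorem \ref{main} holds for $n=7$.
\end{prop}
\begin{proof}
If $\nu$ has order $1$ or $2$, proposition \ref{dade} applies as before. Otherwise the outer automorphism moves $\nu$, so $\Gamma=1$ and it suffices to work in $b(\Al_7)$.

Let $N=(\Al_4\times3){:}2$. It is the normalizer of $Q=\langle(567)\rangle$ and of the normal four group $V_4$ of $\Al_4$. For $p=2$, the chain ending at $\langle(12)(34)\rangle$ cancels with its extension by $V_4$. For $p=3$, the chain ending at $\langle(123)(456)\rangle$ cancels with its extension by a Sylow subgroup. What remains is
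\begin{align*}
\Lambda(\Al_7)&=[\Al_7/\Al_7]-[\Al_7/N]-[\Al_7/\Sy_4]+[\Al_7/D_8]&&(p=2),\\
\Lambda(\Al_7)&=[\Al_7/\Al_7]-[\Al_7/N]-[\Al_7/3^2{:}4]+[\Al_7/3^2{:}2]&&(p=3).
\end{align*}
The preimages of these groups have the following degrees over $\nu$.
\[\begin{array}{c|l|l}
&\nu\text{ of order }3&\nu\text{ of order }6\\\hline
\Al_7&6,15,15,21,21,24,24&6,6,24,24,36\\
N&3,3,3,3,6&6,6\\
\Sy_4&1,1,2,3,3&2,2,4\\
D_8&1,1,1,1,2&2,2\\
3^2{:}4&3,3,3,3&3,3,3,3\\
3^2{:}2&3,3&3,3
\end{array}\]
Indeed, the Sylow subgroups of $6.\Al_7$ are $Q_{16}$ and $3^{1+2}$. The group $N$ permutes transitively the three characters over $\nu$ of the preimage of $Q$, and the stabilizer modulo $Q$ is $D_8$. So the row of $N$ is three times that of $D_8$. The last two rows consist of the extensions of the character of degree $3$ of $3^{1+2}$.

Let $p=2$. The characters of degree $24$ have central defect groups. The other characters of $G$ over $\nu$ lie in a single block \cite[\S6.2]{De}, to which all the local blocks over $\nu$ must induce. The table shows that the alternating sum vanishes for each valuation.

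Let $p=3$. The character of degree $36$ has a central defect group, and all other degrees concerned have valuation $1$. If $\nu$ has order $6$ there is a single block to consider, by (B2), and $4-2-4+2=0$.

If $\nu$ has order $3$ there are two blocks, the principal one and one of weight $1$. The seven characters in the first row take the values $2,-1,3,1,-3,0,0$ on the class of $105$ involutions. Their central characters show that exactly three of them lie in the non principal block. Among the local characters, those outside the principal block are the three characters of the preimage of $N$ that are nontrivial on $V_4$. By Brauer's third main theorem, the two sums are $3-3=0$ and $4-2-4+2=0$.
\end{proof}

\subsection{Inductive Dade condition for $\Al_6$}

\begin{prop}\label{A6}
Theorem \ref{main} holds for $n=6$.
\end{prop}
\begin{proof}
Identify $\Al_6$ with $\mathrm{PSL}_2(9)$ and put $A=\Aut(\Al_6)$. Let $s,g,m\in\Out(\Al_6)$ be the involutions giving $\Sy_6$, $\mathrm{PGL}_2(9)$ and $M_{10}$. Only $m$ centralizes the centre of $3.\Al_6$.

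Let $N_2=C_8\rtimes\Aut(C_8)$ be the centralizer in $A$ of an involution of $\Al_6$. Let $N_3=3^2{:}SD_{16}$ be the normalizer of a Sylow $3$-subgroup. They meet $\Al_6$ in $D_8$ and in $3^2{:}4$. The two classes of four groups of $\Al_6$ are fused in $A$, and the Sylow $3$-subgroups intersect trivially. So
\begin{align*}
\Lambda(\Al_6)&=[A/A]-[A/N_2]-[A/(\Sy_4\times2)]+[A/(D_8\times2)]&&(p=2),\\
\Lambda(\Al_6)&=[A/A]-[A/N_3]&&(p=3),
\end{align*}
where $D_8\times2<\Sy_4\times2<\Sy_6$.

For each term, the table lists the orbits of $\Out(G)_\nu$ on the $G$-classes of pairs over $\nu$, according to the order of $\nu$. An entry $a_\gamma$ is one orbit, with characters of degree $a$ and stabilizer $\langle\gamma\rangle$. The entries $a_+$ and $a_-$ are fixed by the whole of $\Out(G)$, and the character extends, respectively does not extend.
{\small
\[\begin{array}{c|l|l|l|l}
&1&2&3&6\\\hline
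A&1_+,5_s,8_g,9_+,10_-&4_s,8_g,10_g&3_1,6_m,9_m,15_m&6_1,12_1\\
N_2&1_+,1_+,1_s,2_-&2_g&1_m,1_m,1_1,2_m&2_1\\
\Sy_4\times2&1_s,1_s,2_s,3_s,3_s&2_1,4_s&1_1,1_1,2_1,3_1,3_1&2_1,2_1,4_1\\
D_8\times2&1_s,1_s,1_s,1_s,2_s&2_1&1_1,1_1,1_1,1_1,2_1&2_1,2_1\\
N_3&1_+,1_-,1_g,4_s&1_g,1_g,4_s&3_m,3_m,3_1&3_1,3_1
\end{array}\]}

The first row is read from \cite{Atlas}. The others are obtained as follows. The diagonal torus $\langle u\rangle\cong C_8$ of $\SL_2(9)$ is centralized by the diagonal automorphism $g$, while $s$ and $m$ act on it by $u\mapsto u^3$. The two spin characters of degree $2$ of $Q_{16}$, and those of the preimage of $\Sy_4$, take the values $\pm\sqrt2$ at $u$. So they are exchanged by $u\mapsto u^3$. The two classes of four groups are exchanged by $g$ and by $m$.

The two $N_2$-invariant linear characters of $D_8$ are trivial on $[N_2,N_2]\cong C_4$, so they extend. The character of degree $2$ does not extend, since the four faithful characters of $C_8$ are conjugate in $N_2$.

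In the last row, the linear characters are those of $\langle u\rangle$. The one of order $2$ does not extend, as it is nontrivial on $[SD_{16},SD_{16}]$. The two characters of degree $4$ correspond to the squares and the non squares of $\F_9^\times$, so they are fixed by $s$ and exchanged by $g$. The characters of degree $3$ are the products of the canonical extension of the character of $3^{1+2}$ with characters of $\langle u\rangle$.

The characters of $G$ with central defect groups are those of degree $8$ for $p=2$, and of degree $9$ for $p=3$. The other characters over a given $\nu$ lie in a single block. Delete the former from the first row. In each column, the alternating sums above then vanish for each valuation of the degree and each subscript. The signs $\pm$ occur only for $\nu=1$, so lemma \ref{crit} applies.
\end{proof}

Theorem \ref{main} is now proved.

\end{document}
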